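# Chemotactic singularity survives buoyancy in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In two dimensions, an arbitrarily weak buoyancy coupling to Darcy's law prevents blowup in the Patlak-Keller-Segel equation. We prove that this regularization fails in higher dimensions, whatever the strength of the coupling. In every smooth bounded domain of dimension at least four, for almost every direction of gravity and for every mass, all solutions with sufficiently small potential energy blow up in finite time. The same holds in three-dimensional convex domains whose curvature diverges logarithmically at the lowest point. These domains can be taken of class $C^{1,\alpha}$ for every $\alpha<1$ and arbitrarily close to a ball. In the three-dimensional ball itself, data of mass $M$ and of size polynomial in $M$ produce densities of size at least $\exp(\kappa M^{1/6})$. The proof uses neither symmetry nor a blowup profile.

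## 1. Introduction

Transport by an incompressible flow can regularize an equation that would otherwise form singularities. When the flow is generated by the solution itself, it may become strongest exactly where a singularity is about to form. It is natural to ask how far such a feedback can go. In particular, can it control an equation that is supercritical with respect to its conserved quantities?

A standard setting for this question is the parabolic-elliptic Patlak-Keller-Segel model of chemotaxis,
$$\partial_t\rho-\Delta\rho+\operatorname{div}(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_M .$$
Here $\rho$ is the density of cells, $\rho_M$ is its mean, and $c$ is the attracting chemical. Blowup requires a large mass in dimension two, and occurs for every mass in higher dimensions [JL, N1, CPZ]. Suitable prescribed flows of large amplitude prevent it [KX, BH, IXZ]. So does buoyancy in a viscous fluid, in the settings of [HK, H], if the coupling is large depending on the data.

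We study the system
$$
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho-\Delta\rho+\operatorname{div}(\rho\nabla c)=0,\qquad -\Delta c=\rho-\rho_M,\\
u+\nabla p=-g\rho e_d,\qquad \operatorname{div}u=0,\\
\partial_\nu\rho=\partial_\nu c=u\cdot\nu=0\ \text{ on }\partial\Omega,\qquad \rho(\cdot,0)=\rho_0\ge0,
\end{cases}\tag{1.1}
$$
in a bounded domain $\Omega\subset\mathbb R^d$, with $g>0$. Hu, Kiselev and Yao [HKY] discovered that in the two-dimensional periodic channel every solution of (1.1) is global, however small $g$ is. Kiselev and Sarsam [KS] extended this to a large class of smooth planar domains.

There is a reason to hope for the same result in all dimensions. Under the parabolic rescaling to a small length $\mu$, the coupling $g$ becomes $g/\mu$, so buoyancy dominates chemotaxis at small scales. This also obstructs the known approach to blowup in chemotaxis-fluid systems. Li and Zhou [LZ] constructed singular solutions of the three-dimensional Keller-Segel-Navier-Stokes system by treating the fluid as a subcritical perturbation, and they point out that the fluid in (1.1) is supercritical. On a vertically periodic domain one can switch off the interaction by taking data independent of the height, but this is not possible in a closed container.

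We show that blowup occurs nevertheless. Write $x=(x',z)$ with $x'\in\mathbb R^{d-1}$.

**Definition 1.1.** A bounded domain $\Omega\subset\{z>0\}$ with $C^{1,3/4}$ boundary is a *bowl* if, for some $z_0>0$, the cap $\Omega\cap\{z<z_0\}$ is convex and equals
$$\{(r\omega,z):\ 0<z<z_0,\ \omega\in\mathbb S^{d-2},\ 0\le r<R(z,\omega)\},$$
where, for some function $R(z)$ and uniformly in $z$ and $\omega$,
$$R(z,\omega)\approx z\,\partial_zR(z,\omega)\approx R(z)\lesssim z^{1/2}.\tag{1.2}$$

A smooth domain with a unique, nondegenerate lowest point, placed at the origin, is a bowl with $R(z)=z^{1/2}$. We denote the mass and the initial potential energy by
$$M=\int_\Omega\rho_0\,dx,\qquad E_0=\int_\Omega z\rho_0\,dx .$$

**Theorem 1.2.** *Let $\Omega\subset\mathbb R^d$ be a bowl, with $d\ge3$. If $d=3$, assume that $R(z)^2\lesssim z|\log z|^{-12}$ as $z\to0$. For every $g>0$ and $M>0$ there are $E_*,C>0$ with the following property. If $\rho_0\in C(\overline\Omega)$ is nonnegative, has mass $M$, and satisfies $E_0\le E_*$, then the solution of (1.1) has a finite lifespan $T$, and*
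$$\lim_{t\nearrow T}\|\rho(\cdot,t)\|_{L^\infty}=\infty .$$
*Moreover, $T\le CE_0^{(d+1)/2}$.*

**Corollary 1.3.** *In each of the following cases, for every $g>0$ and every mass, a nonempty open set of smooth nonnegative data of that mass leads to finite time blowup.*

*(a) $d\ge4$, $\Omega$ is any smooth bounded domain, and the direction of gravity lies outside a null set depending only on $\Omega$. For a ball, every direction is allowed.*

*(b) $d=3$, and $\Omega$ is a convex domain whose boundary is smooth away from the origin and is given near the origin by*
$$z=1-\sqrt{1-|x'|^2}+\delta|x'|^2\big|\log|x'|\big|^{12},\qquad\delta>0 .$$

The domains in (b) can be chosen arbitrarily close to the unit ball in $C^{1,\alpha}$, for any $\alpha<1$. For smooth three-dimensional bowls we prove the following.

**Theorem 1.4.** *Let $\Omega\subset\mathbb R^3$ be any bowl, for example a ball, and let $g>0$. There are $M_0,\kappa>0$ such that every solution with $M\ge M_0$ and $E_0\le1$ satisfies*
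$$\sup_{t<\min(T,1)}\|\rho(\cdot,t)\|_{L^\infty}\ge\exp(\kappa M^{1/6}).$$

**Remark 1.5.**

1. In the ball there are data as in Theorem 1.4 with $\|\rho_0\|_{L^\infty}\lesssim M^3$. So no polynomial a priori bound holds there.
2. We do not decide whether blowup occurs in a three-dimensional domain with $C^2$ boundary, or in a flat channel. The exponents $12$ and $1/6$ are not optimized.
3. The maximum principle gives $T\ge\|\rho_0\|_{L^\infty}^{-1}$. Data spread evenly over a small cap then show that the lifespan bound is sharp in case (a).

The role of the dimension has a simple explanation. Buoyancy tends to stratify the density. In a container whose horizontal sections have area $z^{N-1}$, a stratified density behaves like a radial solution of the Patlak-Keller-Segel equation in dimension $N$. A smooth bowl has $N=(d+1)/2$. For $d=2$ this is the formal dimension $3/2$ that appears in the Nash inequality of [KS]. The critical value $N=2$ is reached at $d=3$.

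We do not prove that solutions are nearly stratified. Instead, we use a moment argument in the tradition of [N1, N2, CPZ]. The potential energy was the main tool in [KY, HKY]. We observe that near the bottom, the Darcy flow also decreases the *second* moment of the height. The difficulty is that a function of $z$ does not satisfy the Neumann condition on a sloping wall. Diffusion therefore contributes the boundary trace of $\rho$, with the wrong sign. This is the mechanism behind the boundary currents of Phillips and Wunsch [P, Wu].

Our key estimate controls this trace without any upper bound on $\rho$. If a dense layer on the wall is thick, it slides and dissipates kinetic energy. If it is thin, it has a large logarithmic gradient. We pay for the second alternative with a functional of polylogarithmic growth, on which chemotaxis acts very weakly. Estimates of $\nabla\log(1+\rho)$ are familiar from the theory of generalized solutions of chemotaxis systems [Wi].

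## 2. Preliminaries

### 2.1. Notation and conventions

Throughout, $\Omega$ is a bowl, $d\ge3$ and $\alpha=3/4$. Large constants $C$, small constants $\kappa$, and the constants in $\lesssim$ and $\approx$ depend only on $\Omega$ and $g$, unless stated otherwise. In particular, they do not depend on $M$. We set $L(s)=\log(e+s)$. We write $u=(u',u_z)$, so that Darcy's law reads
$$u'=-\nabla'p,\qquad g\rho=-u_z-\partial_zp .\tag{2.1}$$

Near the origin, $\partial\Omega$ is the graph of a convex function $f(x')$. Fix a small $z_*<\min(z_0/4,1/4)$ such that, at each boundary point of height less than $4z_*$, we have $|\nabla f|\le1$ and all of $\Omega$ lies above the tangent plane. Convexity gives $R(z)\gtrsim z$ and $R(2z)\approx R(z)$. In the coordinates $x'=R(\xi,\omega)\omega$, where $\xi=f(x')$, we have
$$dx'\approx R(\xi)^{d-1}\xi^{-1}\,d\xi\,d\omega .\tag{2.2}$$

The section $\Omega_z=\{x':f(x')<z\}$ is convex and lies between two balls centered at $0$ with radii comparable to $R(z)$. After rescaling by $R(z)$, the Poincaré, trace and Nash inequalities therefore hold on $\Omega_z$ with uniform constants.

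### 2.2. The Neumann function

Let $\Gamma$ be the fundamental solution of $-\Delta$, so that $\nabla\Gamma(x)=-\gamma_dx/|x|^d$ with $\gamma_d>0$. Let $G$ be the symmetric Neumann function of mean zero, with $-\Delta_xG=\delta_{x=y}-|\Omega|^{-1}$ and $\partial_\nu G=0$.

We use two standard facts. The first is the Schauder estimate for the Neumann problem in a $C^{1,\alpha}$ domain [L2]:
$$|\nabla v(x)|\lesssim r^{-1}\sup|v|+r\sup|\Delta v|+\sup|\partial_\nu v|+r^\alpha[\partial_\nu v]_{C^\alpha}.\tag{2.3}$$
Here $r\lesssim1$, and the norms are taken over the parts of $\Omega$ and $\partial\Omega$ in $B(x,r)$. The second is
$$|G(x,y)|\lesssim|x-y|^{2-d},\qquad|\nabla G(x,y)|\lesssim|x-y|^{1-d}.\tag{2.4}$$
For the first bound in (2.4) see [CK]. The second then follows from (2.3).

The next lemma is a version of the reflection argument used in the plane in [N2, SS]. For $y\in\Omega$, let $\delta_y=\operatorname{dist}(y,\partial\Omega)$, let $\bar y$ be a nearest boundary point, and put $y^*=2\bar y-y$.

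**Lemma 2.1.** *If $y\in\Omega$ has height less than $2z_*$, then for all $x\in\Omega$*
$$|\nabla_xG(x,y)-\nabla\Gamma(x-y)-\nabla\Gamma(x-y^*)|\lesssim|x-y|^{1-d+\alpha}.$$

*Proof.* Let $v=G(\cdot,y)-\Gamma(\cdot-y)-\Gamma(\cdot-y^*)$ and $r(x)=|x-\bar y|+\delta_y$. Then $\Delta v=|\Omega|^{-1}$. For $s\in\partial\Omega$ we have $|s-y|\approx|s-y^*|\approx r(s)$, and
$$\gamma_d^{-1}\partial_\nu v(s)=\nu(s)\cdot(s-\bar y)\big(|s-y|^{-d}+|s-y^*|^{-d}\big)+\delta_y\,\nu(s)\cdot\nu(\bar y)\big(|s-y|^{-d}-|s-y^*|^{-d}\big).$$
Also, $|s-y^*|^2-|s-y|^2=-4\delta_y\,\nu(\bar y)\cdot(s-\bar y)$. On the part of the boundary where $r(s)\approx r$, the functions $\nu(s)\cdot(s-\bar y)$ and $\nu(\bar y)\cdot(s-\bar y)$ are $O(r^{1+\alpha})$ and have $C^\alpha$ seminorm $O(r)$. So on that part,
$$|\partial_\nu v|\lesssim r^{1-d+\alpha},\qquad[\partial_\nu v]_{C^\alpha}\lesssim r^{1-d}.$$
The mean of $v$ is bounded. Green's formula and (2.4) give
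$$|v(x)|\lesssim1+\int_{\partial\Omega}|x-s|^{2-d}r(s)^{1-d+\alpha}\,dS\lesssim r(x)^{2-d+\alpha},$$
where we used $0<\alpha<d-2$. Now apply (2.3) on $B(x,r(x)/2)$ and note that $r(x)\ge|x-y|$. ∎

We normalize $p$ to have mean zero, and set $\Pi(z)=\int_{\Omega_z}|p|\,dx'$.

**Lemma 2.2.** *We have $\|\Pi\|_{L^2(0,z_*)}\lesssim M$. For $z_*/4\le z\le z_*$ and $0<\mu\le1$,*
$$\int_{\Omega_z}p^2\,dx'\lesssim\mu^2\int_{\Omega_z}|u|^2\,dx'+\mu^{1-d}\,\Pi(z)^2 .\tag{2.5}$$

*Proof.* We have $p(x)=-g\int\partial_{y_d}G(x,y)\rho(y)\,dy$. By (2.4),
$$\Pi(z)\lesssim\int\big(1+\big|\log|z-y_d|\big|\big)\rho(y)\,dy,$$
and Minkowski's inequality gives the first claim. By (2.1), the second is Nash's inequality on $\Omega_z$. ∎

## 3. Local well-posedness and conditional regularity

**Proposition 3.1.** *For nonnegative $\rho_0\in C(\overline\Omega)$, the system (1.1) has a unique maximal solution*
$$\rho\in C([0,T);C(\overline\Omega))\cap L^2_{loc}([0,T);H^1),\qquad \partial_t\rho\in L^2_{loc}([0,T);(H^1)^*).$$
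*It is nonnegative and has constant mass. For $0<t<T$, the functions $\rho$, $c$, $p$ belong to $C^1(\overline\Omega)$. If $T<\infty$, then $\|\rho(\cdot,t)\|_{L^\infty}\to\infty$ as $t\nearrow T$.*

*Proof.* This is the usual fixed point argument, as in [HKY, Theorem 3.1], and we only indicate why it applies in our domains. Fix $d<r<\infty$. In a bounded $C^1$ domain, the linear maps $\rho\mapsto u$ and $\rho\mapsto\nabla c$ are bounded on $L^r$ [SiS]. By the De Giorgi-Nash theory, the no-flux solution of $\partial_t\rho=\operatorname{div}(\nabla\rho-X)$ is continuous, is Hölder continuous for $t>0$, and obeys
$$\|\rho(t)\|_{L^\infty}\le\|\rho_0\|_{L^\infty}+Ct^{\beta}\|X\|_{L^\infty_tL^r_x}\qquad(t\le1)$$
for some $\beta>0$. Taking $X=\rho(u+\nabla c)$ gives a contraction on a time interval that depends only on $\|\rho_0\|_{L^\infty}$. This yields existence, uniqueness and the blowup criterion. Testing with $\rho_-$ and with $1$ gives nonnegativity and conservation of mass. The elliptic and parabolic Schauder estimates for conormal problems [L1, L2] give the $C^1$ regularity. ∎

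Differential inequalities below hold for almost every $t\in(0,T)$.

## 4. Energy estimates

Let $H\le H_0$ be a parameter, which will be comparable to the initial height of the center of mass. The constant $H_0\le z_*/4$ depends only on $\Omega$ and $g$, and will be decreased finitely many times. Set $\Lambda=\log(1/H)$ and $n=4d$.

Let $q(z)$ be the continuous function that equals $1$ on $[0,z_*/2]$, is linear on $[z_*/2,z_*]$, and vanishes beyond $z_*$. Define
$$w(z)=\min(z,H)\,q(z)^n,\qquad\varphi(z)=\int_0^zw,\qquad I(t)=\int_\Omega\varphi\rho\,dx .$$
The weighted kinetic energy and the wall term are
$$U=\int_\Omega w|u|^2\,dx,\qquad B=\int_{\{f<z_*\}} w(f(x'))\,\rho(x',f(x'))\,dx'.$$
Lower order errors will be bounded by
$$\mathcal R=(1+M)\Lambda^5+H^{1/2}M^2 .$$

**Proposition 4.1.** *We have*
$$I'\le-\frac{U}{2g}+\int_\Omega w\rho\,\partial_zc\,dx+B+C\mathcal R.\tag{4.1}$$

*Proof.* Testing the equation with $\varphi$ gives
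$$I'=\int w\rho u_z+\int w\rho\,\partial_zc-\int w\,\partial_z\rho .$$
The last term equals $B+\int w'\rho$, which is at most $B+M$. Multiplying Darcy's law by $wu$, we find
$$g\int w\rho u_z=-U+\int_{\{z<H\}}pu_z+\int_{\{z>z_*/2\}}w'pu_z .$$

The middle term has a sign. Let $\Phi(x',z)=\int_z^Hp(x',s)\,ds$ for $z<H$, and $\Phi=0$ otherwise. Since $\int u\cdot\nabla\Phi=0$, (2.1) gives
$$\int_{\{z<H\}}pu_z=-\int_{\{z<H\}}u'(x',z)\cdot\int_z^Hu'(x',s)\,ds\,dx=-\frac12\int_{\Omega_H}\Big|\int_{f(x')}^Hu'\,dz\Big|^2dx'\le0 .$$

In the last term, $|w'|\lesssim Hq^{n-1}$. So that term is at most
$$\frac U4+CH\int_{\{z_*/2<z<z_*\}}q^{n-2}p^2 .$$
We apply (2.5) with $\mu$ equal to a small multiple of $q(z)$. Since $n\ge d+1$, this gives the bound $U/2+CHM^2$. ∎

Next we introduce the functional that will pay for $B$. Let $k_0=H^{-2}\Lambda^6$, and define a convex function $F\le0$ on $[0,\infty)$ by
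$$F''(s)=\frac{L(s)^4}{(1+s)(k_0+s)},\qquad F'(\infty)=0,\qquad F(0)=0 .$$
Integration gives $|F'(s)|\lesssim L(k_0+s)^5/(k_0+s)$. Hence, for each fixed $\vartheta\in(0,1]$,
$$|F(s)|\lesssim\Lambda^5(s/k_0)^\vartheta,\qquad\frac{F'(s)^2}{F''(s)}\lesssim1+s,\qquad0\le sF'-F=\int_0^srF''(r)\,dr\lesssim L(s)^5 .\tag{4.2}$$
With $\chi=q^{n-1}$, set
$$Y=\int_\Omega\chi F(\rho),\qquad D=\int_\Omega\chi F''(\rho)|\nabla\rho|^2,\qquad P=\int_\Omega\chi\rho L(\rho)^5 .$$

**Proposition 4.2.** *We have $-MH^2/16\le Y\le0$. For every $\varepsilon>0$,*
$$Y'\le-\frac D2+\varepsilon U+CP+C_\varepsilon\mathcal R .\tag{4.3}$$

*Proof.* By (4.2) with $\vartheta=1$, we have $|Y|\lesssim MH^2/\Lambda$. This proves the first claim for small $H_0$. Testing the equation with $\chi F'(\rho)$ gives
$$Y'=-D-\int\chi'F'\partial_z\rho+\int\chi'F\,(u_z+\partial_zc)+\int\chi(\rho F'-F)(\rho-\rho_M).$$
The last term is at most $CP$. Since $\chi'^2\lesssim\chi$, the second term is at most $D/2+C(1+M)$.

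Next, $\chi'^2\lesssim w/H$, and $F(s)^2\lesssim Hs$ by (4.2) with $\vartheta=1/2$. Therefore
$$\int|\chi'Fu_z|\le\varepsilon U+C_\varepsilon M .$$
Finally, (2.4) gives $\|\nabla c\|_{L^{2d/(2d-1)}}\lesssim M$. Taking $\vartheta=1/(2d)$, we obtain
$$\int|\chi'F\,\partial_zc|\lesssim M\Lambda^5(M/k_0)^{1/(2d)}\le M\Lambda^5(1+M/k_0)\lesssim\mathcal R .\qquad∎$$

## 5. Partition into horizontal layers

We partition $(0,z_*)$ into the *lower layers* $(2^{-j-1}z_*,2^{-j}z_*)$, $j\ge1$, and their mirror images under $z\mapsto z_*-z$, the *upper layers*. For a layer $J$, put
$$a_J=\inf J,\qquad\tau_J=|J|,\qquad R_J=R(a_J),\qquad\lambda_J=R_J/a_J,$$
$$q_J=\tau_J/a_J,\qquad h_J=\min(a_J,H),\qquad w_J=h_Jq_J^n .$$
On lower layers, $q_J=1$. On upper layers, $a_J\approx R_J\approx1$ and $q_J\approx\tau_J$. By convexity and (1.2),
$$\lambda_J\gtrsim1,\qquad\lambda_J^2\tau_J\le R_J^2/a_J\lesssim1 .\tag{5.1}$$

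Let $J^*$ be the $\tau_J/4$-neighborhood of $J$. It meets only $J$ and the two adjacent layers. On $J^*$ we have $q\approx q_J$, $w\approx w_J$ and $\partial_zR(z,\omega)\approx\lambda_J$. Fix a cutoff $0\le\zeta_J(z)\le1$, supported in $J^*$ and equal to $1$ on the $\tau_J/8$-neighborhood of $J$, with $|\zeta_J'|\lesssim1/\tau_J$.

All integrals are restricted to $\Omega$. The column density and the mass of a layer are
$$\sigma_J(x')=\int_J\rho(x',z)\,dz,\qquad m_J=\int\sigma_J\,dx'.$$
We define $\sigma_J^*$ and $m_J^*$ in the same way with $J^*$. We also set
$$U_J=\int_{\{z\in J^*\}}|u|^2\,dx,\qquad V_J(x')=\int_{J^*}F''(\rho)|\partial_z\rho|^2\,dz,$$
$$A=\sum_Jw_J\frac{m_J^2}{R_J^{d-1}},\qquad S=\sum_Jw_J\|\sigma_J\|_{L^2}^2 .$$
Bounded overlap gives
$$\sum_Jw_JU_J\lesssim U,\qquad\sum_Jq_J^{n-1}\int V_J\,dx'\lesssim D,\qquad\sum_Jw_J\|\sigma_J^*\|_{L^2}^2\lesssim S.\tag{5.2}$$

The quantity $A$ will measure the chemotactic attraction, and $S$ will appear in the errors. Darcy's law links the two.

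**Lemma 5.1.** *We have $S\lesssim A+U+HM^2$.*

*Proof.* Let $J$ be a lower layer. Choose a ball $\{|x'|<\kappa R_J\}$ contained in $\Omega_z$ for all $z\in J^*$, and denote horizontal averages over this ball by a bar. Put $\tilde p=p-\bar p(z)$. By (2.1),
$$g\rho=g\bar\rho+\bar u_z-u_z-\partial_z\tilde p .$$
Multiply by $\zeta_J$ and integrate along a vertical line. This gives
$$\sigma_J(x')\lesssim\frac{m_J^*}{R_J^{d-1}}+\int_{J^*}\Big(|\bar u_z|+|u_z|+\frac{|\tilde p|}{\tau_J}\Big)dz+|\tilde p(x',f(x'))|\,\mathbf 1_{f(x')\in J^*}.\tag{5.3}$$
On each section, the Poincaré and trace inequalities give
$$R_J^{-2}\int_{\Omega_z}\tilde p^2+R_J^{-1}\int_{\partial\Omega_z}\tilde p^2\lesssim\int_{\Omega_z}|u'|^2 .$$
Square (5.3) and integrate over the support of $\sigma_J$, using (2.2) for the last term. In view of (5.1), we obtain
$$\|\sigma_J\|_{L^2}^2\lesssim\frac{(m_J^*)^2}{R_J^{d-1}}+\Big(a_J+\frac{R_J^2}{a_J}\Big)U_J\lesssim\frac{(m_J^*)^2}{R_J^{d-1}}+U_J .$$

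For an upper layer, we argue in the same way without subtracting averages. The trace inequality and Lemma 2.2 with $\mu=\tau_J$ give
$$\|\sigma_J\|_{L^2}^2\lesssim U_J+\tau_J^{-1}\int_{\{z\in J^*\}}p^2\lesssim U_J+\tau_J^{-d}M^2 .$$
Multiply both estimates by $w_J$ and sum. On upper layers, $w_J\approx H\tau_J^n$ with $n>d$, so the last terms add up to $O(HM^2)$. ∎

## 6. Main estimates

It remains to estimate three terms: $B$, the chemotactic term in (4.1), and $P$. All estimates in this section hold at a fixed time.

### 6.1. The key lemma

Fix a layer $J$ and a direction $\omega$, and drop the subscript $J$ from $\tau$, $\lambda$ and $\zeta$. We work in the vertical half-plane $\{(r\omega,z):r>0\}$, where the wall is the curve $r=r_b(z):=R(z,\omega)$. Let $s=r_b(z)-r$ be the horizontal distance to the wall, and set
$$Q=\{(r,z):\ z\in J^*,\ 0<s<\kappa_0\lambda\tau\}.$$
Here $\kappa_0$ is so small that $r\approx R_J$ on $Q$. Define
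$$v(\omega)=\frac1{\lambda\tau}\iint_Q\rho\,dr\,dz,\qquad e(\omega)=\iint_Q|u|^2\,dr\,dz .$$
The projection of $Q$ on the $r$-axis has length $O(\lambda\tau)$. So the Cauchy-Schwarz inequality and polar coordinates give
$$\lambda\tau R_J^{d-2}\int v^2\,d\omega\lesssim\|\sigma_J^*\|_{L^2}^2,\qquad R_J^{d-2}\int e\,d\omega\lesssim U_J .\tag{6.1}$$

The following lemma bounds the part of the wall that can carry a layer of density $k$ and thickness $\ell$.

**Lemma 6.1.** *There is $\kappa_1>0$ such that, for all $k>0$ and $0<\ell\le\kappa_1\tau$, the set*
$$\mathcal E(k,\ell)=\{\xi\in J:\ \rho(r_b(\xi),z)\ge k\ \text{ for all }z\in(\xi,\xi+\ell)\}$$
*satisfies*
$$|\mathcal E(k,\ell)|\lesssim\frac{v^2+\lambda e\log(\tau/\ell)}{k^2\ell}.\tag{6.2}$$

*Proof.* Write $u_r=u'\cdot\omega=-\partial_rp$. For $\xi\in J$, consider the box
$$Q_\xi=(r_b(\xi)-\lambda\ell,\ r_b(\xi))\times(\xi,\xi+\ell).$$
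Since $r_b'\approx\lambda$, we have $0<s<C_0\lambda\ell$ on $Q_\xi$ for some constant $C_0$. Take $\kappa_1=\min(1/8,\kappa_0/C_0)$. Then $Q_\xi\subset Q$, and $\zeta=1$ on $Q_\xi$.

*Step 1: from a segment to a box.* Let $\theta(z)$ be the tent function on $(\xi,\xi+\ell)$ with integral one. By (2.1),
$$\Psi(r):=\int(g\rho+u_z)\theta\,dz=\int p\,\theta'\,dz,\qquad\Psi'(r)=-\int u_r\theta'\,dz .$$
Compare $\Psi(r_b(\xi))$ with the average of $\Psi$ over the base of $Q_\xi$. For $\xi\in\mathcal E(k,\ell)$, this gives
$$k\lesssim\frac1{\lambda\ell^2}\iint_{Q_\xi}\rho+\frac1\ell\int_\xi^{\xi+\ell}|u(r_b(\xi),z)|\,dz+\frac1{\ell^2}\iint_{Q_\xi}|u| .$$
Call $\xi\in J$ *heavy* if $\iint_{Q_\xi}\rho\ge\kappa k\lambda\ell^2$, where $\kappa$ is a small constant. If $\xi\in\mathcal E(k,\ell)$ is not heavy, then
$$k^2\lesssim\frac1\ell\int_\xi^{\xi+\ell}|u(r_b(\xi),z)|^2\,dz+\frac\lambda{\ell^2}\iint_{Q_\xi}|u|^2 .$$
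The integral of the right side over $\xi\in J$ is at most $C(\lambda^{-1}+\lambda)e/\ell$. Hence these points form a set of measure at most $C\lambda e/(k^2\ell)$.

*Step 2: counting heavy boxes.* Suppose that heavy points exist. Choose a maximal family $\xi_1,\dots,\xi_N$ of them with mutual distances at least $\ell$. The boxes $Q_{\xi_i}$ are disjoint, and the set of heavy points has measure at most $2N\ell$. Define
$$b(z)=\min\Big\{C_0\max\big(\ell,\ \min_i|z-\xi_i|\big),\ \kappa_0\tau\Big\},$$
$$\psi=\zeta(z)\Big[\Big(1-\frac s{\lambda b(z)}\Big)_+-\Big(1-\frac s{\kappa_0\lambda\tau}\Big)\Big].$$
The function $\psi$ is Lipschitz and vanishes on $\partial Q$. Thus $\iint_Q\partial_zp\,\partial_r\psi=\iint_Q\partial_rp\,\partial_z\psi$, and (2.1) yields
$$g\iint_Q\rho\,\partial_r\psi=\iint_Q(u_r\partial_z\psi-u_z\partial_r\psi)\le e^{1/2}\|\nabla\psi\|_{L^2(Q)} .\tag{6.3}$$

To bound the left side from below, note that
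$$\partial_r\psi=\zeta\Big(\frac{\mathbf 1_{s<\lambda b}}{\lambda b}-\frac1{\kappa_0\lambda\tau}\Big).$$
On each $Q_{\xi_i}$ we have $b=C_0\ell$ and $s<\lambda b$. Since $\rho\ge0$, the left side of (6.3) is at least $\kappa Nk\ell-Cv$.

For the right side, $|\partial_zs|\lesssim\lambda$ and $|b'|\le C_0$ imply $|\nabla\psi|\lesssim b^{-1}\mathbf 1_{s<\lambda b}+\tau^{-1}$. Therefore
$$\|\nabla\psi\|_{L^2(Q)}^2\lesssim\lambda\int_{J^*}\frac{dz}{b(z)}+\lambda\lesssim\lambda N\log(\tau/\ell).$$
We conclude that
$$Nk\ell\lesssim v+\big(\lambda eN\log(\tau/\ell)\big)^{1/2}.$$
Since $N\ge1$, it follows that $N(k\ell)^2\lesssim v^2+\lambda e\log(\tau/\ell)$. Together with Step 1, this proves (6.2). ∎

### 6.2. Estimate of the wall term

For each layer, define the threshold
$$k_J=\frac{L(1/h_J)^6}{h_Ja_Jq_J^3}.$$
The contributions that depend on the shape of the bowl are collected in
$$Z=\sum_{a_J<H}L(1/a_J)^5m_J+\sum_Jw_JR_J^{d-1}\min\big(k_J,\|\rho\|_{L^\infty}\big).$$

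**Proposition 6.2.** *We have $B\lesssim\Lambda^{-1}(D+S+U)+Z$.*

*Proof.* Fix $J$, and drop the subscript from $a,h,q,\tau,\lambda$. Consider the levels $k=2^jk_J$, $j\ge0$, and the lengths
$$\ell_k=\frac{L(k)^3}{\tau k}.$$
They have three properties:
$$L(k)\ge\Lambda,\qquad\frac k{k_0+k}\gtrsim\frac ha,\qquad\ell_k\le\kappa_1\tau .\tag{6.4}$$
The first holds because $k_J\ge1/H$. The second holds because $k_J\ge k_0h/a$ and $h\le a$. For the third, note that $k_J\tau^2\ge L(1/h)^6/q$ and $L(k_J)\lesssim L(1/h)+L(1/q)$. Hence
$$\frac{\ell_k}\tau\lesssim\frac{L(k_J)^3}{k_J\tau^2}\lesssim\Lambda^{-3},$$
which is less than $\kappa_1$ if $H_0$ is small.

Write $\rho_b(x')=\rho(x',f(x'))$, and consider the points with $\xi=f(x')\in J$. Those with $\rho_b<2k_J$ contribute to $B$ at most
$$Cw_JR_J^{d-1}\min(k_J,\|\rho\|_{L^\infty}).$$
At every other point, $2k\le\rho_b<4k$ for one of the levels $k$. There are two cases.

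**Case 1: $\xi\notin\mathcal E(k,\ell_k)$.** On the vertical line through $x'$, the density falls from $2k$ to $k$ within distance $\ell_k$ of the wall. By the Cauchy-Schwarz inequality and (6.4),
$$V_J(x')\ge\frac1{\ell_k}\Big(\int_k^{2k}\sqrt{F''}\Big)^2\gtrsim\frac{L(k)^4}{\ell_k}\,\frac k{k_0+k}\gtrsim L(k)\,k\,hq .$$
Thus $w_J\rho_b\lesssim\Lambda^{-1}q^{n-1}V_J$. By (5.2), the total contribution of such points, over all layers, is at most $C\Lambda^{-1}D$.

**Case 2: $\xi\in\mathcal E(k,\ell_k)$.** Since $\log(\tau/\ell_k)\le L(k)$, Lemma 6.1 gives, for each $\omega$,
$$\sum_kk\,|\mathcal E(k,\ell_k)|\lesssim\tau(v^2+\lambda e)\sum_kL(k)^{-2}\lesssim\Lambda^{-1}\tau(v^2+\lambda e).$$
By (2.2), (6.1) and (5.1), such points contribute at most a constant times
$$\Lambda^{-1}w_JR_J^{d-2}\lambda\tau\int(v^2+\lambda e)\,d\omega\lesssim\Lambda^{-1}w_J\big(\|\sigma_J^*\|_{L^2}^2+U_J\big).$$
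Summing over $J$ and using (5.2) finishes the proof. ∎

### 6.3. Estimates of the chemotactic terms

**Proposition 6.3.** *There is $\kappa>0$ such that, for every $\varepsilon>0$,*
$$\int_\Omega w\rho\,\partial_zc\,dx\le-\kappa A+\varepsilon S+C_\varepsilon H^{1/2}M^2 .$$

*Proof.* Write $w_x=w(x_d)$. The left side equals $\frac12\iint K(x,y)\rho(x)\rho(y)\,dx\,dy$, where
$$K(x,y)=w_x\,\partial_{x_d}G(x,y)+w_y\,\partial_{y_d}G(x,y).$$
Fix $r_0<z_*/16$, and put $\varrho=|x-y|+\delta_x+\delta_y$.

*Step 1: a pointwise bound.* We claim that
$$K\le-\kappa\,\frac{w_x\delta_y+w_y\delta_x}{\varrho^d}+C(w_x+w_y)|x-y|^{1-d+\alpha}\mathbf 1_{|x-y|<r_0}+C(r_0)H .\tag{6.5}$$
For $|x-y|\ge r_0$ this follows from (2.4). If $|x-y|<r_0$, we may assume that both heights are less than $2z_*$, since otherwise both weights vanish.

The height of $y^*$ is $y_d-2\beta_y\delta_y$, where $\beta_y=-\nu(\bar y)\cdot e_d\in[1/2,1]$. Also,
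$$|x-y^*|^2=|x-y|^2+4\delta_y\,\pi_y(x),$$
where $\pi_y(x)$ is the distance from $x$ to the tangent plane at $\bar y$. This plane supports $\Omega$, and $|\bar x-\bar y|\le\varrho$. Hence $\delta_x\le\pi_y(x)\le\delta_x+C\varrho^{1+\alpha}$.

Set $\tilde\varrho^2=|x-y|^2+4\delta_x\delta_y$, so that $\tilde\varrho\approx\varrho$. Then $|x-y^*|^{-d}$ and $|y-x^*|^{-d}$ both equal $\tilde\varrho^{-d}(1+O(\varrho^\alpha))$. By Lemma 2.1,
$$-\frac K{\gamma_d}=(w_x-w_y)(x_d-y_d)\Big(\frac1{|x-y|^d}+\frac1{\tilde\varrho^d}\Big)+\frac{2(w_x\beta_y\delta_y+w_y\beta_x\delta_x)}{\tilde\varrho^d}+O\Big(\frac{w_x+w_y}{|x-y|^{d-1-\alpha}}\Big).$$

The first term on the right is nonnegative unless one of the heights exceeds $z_*/2$. In that case $w=Hq^n$ at both points, and the term is $O(H\bar q^{\,n-1}|x-y|^{2-d})$, where $\bar q$ is the larger of the two values of $q$. If $|x-y|\ge\bar q^4$, this is $O(H)$. If $|x-y|<\bar q^4$, it is $O(H\bar q^{\,n}|x-y|^{1-d+\alpha})$. This proves (6.5).

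*Step 2: the main term.* Keep only pairs $x,y$ in the same layer $J$. For these, $\varrho\lesssim|x'-y'|+\delta_x+\delta_y$, because $|\nabla f|\le1$. Let $\mathcal P_\delta$ be the Poisson kernel on $\mathbb R^{d-1}$. Then
$$\frac{w_x\delta_y+w_y\delta_x}{\varrho^d}\gtrsim w_J\,\mathcal P_{\delta_x+\delta_y}(x'-y').$$
By the semigroup property, the integral of the right side against $\rho(x)\rho(y)$ equals $w_J\|\mu_J\|_{L^2}^2$, where
$$\mu_J=\int_{\{x_d\in J\}}\rho(x)\,\mathcal P_{\delta_x}(\cdot-x')\,dx .$$
Since $|x'|+\delta_x\lesssim R_J$, the function $\mu_J$ has mass at least $\kappa m_J$ in a ball of radius $CR_J$. Thus $\|\mu_J\|_{L^2}^2\gtrsim m_J^2/R_J^{d-1}$. So the first term in (6.5) contributes at most $-\kappa A$.

*Step 3: the error.* Consider the second term in (6.5). Suppose first that $x$ and $y$ lie in equal or adjacent layers. We bound the kernel using $|x-y|\ge|x'-y'|$ and apply Young's convolution inequality in $\mathbb R^{d-1}$. The total contribution is $O(r_0^\alpha S)$.

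In all other cases, $|x-y|$ is at least half the length of any layer that contains $x$ or $y$. If one of these layers is an upper layer, then neither point is in a lower layer, and the kernel is $O(H)$ because $n\ge d$.

It remains to consider nonadjacent lower layers $J,J'$ with $a_{J'}<a_J\le2r_0$. Such a pair contributes at most a constant times
$$X_{JJ'}=w_J\iint\frac{\sigma_J(x')\,\sigma_{J'}(y')}{(|x'-y'|+a_J)^{d-1-\alpha}}\,dx'\,dy'.$$
For $1\le s\le(d-1)/2$, Young's inequality gives
$$X_{JJ'}\lesssim w_J\,a_J^{\alpha-s}\,\|\sigma_J\|_{L^2}\|\sigma_{J'}\|_{L^r},\qquad\frac1r=\frac12+\frac s{d-1}.$$

If $d=3$, take $s=1$, so that $r=1$. Then
$$\sum X_{JJ'}\lesssim MS^{1/2}\sum_Jh_J^{1/2}a_J^{-1/4}\lesssim H^{1/4}MS^{1/2}.$$

If $d\ge4$, take $s=9/8$. Hölder's inequality and (1.2) give $\|\sigma_{J'}\|_{L^r}\lesssim a_{J'}^{s/2}\|\sigma_{J'}\|_{L^2}$. Since $w_J\le w_{J'}a_J/a_{J'}$, we obtain $X_{JJ'}\lesssim a_J^{1/8}a_{J'}^{1/16}S$. The sum is $O(r_0^{1/8}S)$.

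In both cases the proposition follows on choosing $r_0$ small in terms of $\varepsilon$. ∎

**Proposition 6.4.** *For every $\varepsilon>0$, we have $P\le\varepsilon(D+S)+C_\varepsilon(\mathcal R+Z)$.*

*Proof.* Fix $J$ and a point $x'$ whose vertical line meets $\Omega\cap\{z\in J\}$. The segment $\{z\in J^*:z>f(x')\}$ has length at least $\tau_J/4$. Write $\sigma=\sigma_J^*(x')$ and $V=V_J(x')$, and let $k$ be the supremum of $\rho$ on this segment. We claim that
$$k\lesssim k_0+\sigma/\tau_J+\sigma V .$$
To see this, suppose $k\ge2k_0$. If $\rho\ge k/2$ on the whole segment, then $k\lesssim\sigma/\tau_J$. Otherwise there is a subsegment on which $\rho\ge k/2$ and on which $\rho$ passes between the values $k/2$ and $k$. Its length is at most $2\sigma/k$, and $F''(\rho)\gtrsim k^{-2}$ on it. Hence $V\gtrsim k/\sigma$, which proves the claim. It follows that
$$\int_J\rho L(\rho)^5\,dz\lesssim\sigma\big(\Lambda+L(1/\tau_J)+L(\sigma)+L(V)\big)^5 .$$

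We now use the elementary inequality
$$aL(b)^5\le\eta b+Ca\,L(a/\eta)^5\qquad(a,b\ge0,\ \eta>0).$$
It holds because $aL(b)^5>\eta b$ implies $L(b)\lesssim L(a/\eta)$. Apply it first with $(a,b)=(\sigma,V)$ and $\eta$ small. Then apply it with $(a,b)=(1,\sigma)$ and $\eta$ a small multiple of $h_Jq_J$. For any $\varepsilon>0$, we get
$$\int_J\rho L(\rho)^5\,dz\le\varepsilon V+\varepsilon h_Jq_J\sigma^2+C_\varepsilon\big(\Lambda+L(1/\tau_J)\big)^5\sigma .$$

Multiply by $q_J^{n-1}$, integrate in $x'$, and sum over $J$. By (5.2), the first two terms give $C\varepsilon(D+S)$. For the third, note that $q_JL(1/\tau_J)^5\lesssim\Lambda^5$ whenever $a_J\ge H$. The layers with $a_J<H$ are accounted for by the first sum in $Z$. ∎

## 7. Proof of the main theorems

Add (4.1) and (4.3), and insert Propositions 6.2, 6.3 and 6.4. Use Lemma 5.1 to eliminate $S$. Choosing first $\varepsilon$ and then $H_0$ small, we absorb all positive multiples of $A$, $U$ and $D$. The result is
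$$(I+Y)'\le-\kappa A+C(\mathcal R+Z).\tag{7.1}$$

We call the solution *concentrated* at time $t$ if at least half of its mass lies below height $H$.

**Lemma 7.1.** *Let $H\le H_0$, $E_0\le MH/8$, $T'\le T$ and $\beta>0$. Suppose that $(I+Y)'\le-\beta$ at almost every time $t<T'$ at which the solution is concentrated. Then $T'\le MH^2/\beta$.*

*Proof.* Since $\varphi\le Hz$ and $Y\le0$, we have $(I+Y)(0)\le I(0)\le MH^2/8$. Since $\varphi\ge H^2/2$ above height $H$, the solution is concentrated as long as $I\le MH^2/4$. During that time $I+Y$ decreases, so Proposition 4.2 gives $I\le3MH^2/16$. By continuity, the solution is concentrated on all of $[0,T')$. Therefore
$$-\frac{MH^2}{16}\le(I+Y)(t)\le\frac{MH^2}8-\beta t\qquad\text{for all }t<T'.\qquad∎$$

**Proof of Theorem 1.2.** In this proof, constants may also depend on $M$. Take $H=8E_0/M$. For all lower layers,
$$\frac{R_J^{d-1}}{a_J}\lesssim L(1/a_J)^{-12}.\tag{7.2}$$
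This is the hypothesis if $d=3$, and it follows from (1.2) if $d\ge4$.

We first bound $Z$. For $a_J<H$ we have $w_J=a_J$, so
$$\sum_{a_J<H}L(1/a_J)^5m_J\le\varepsilon A+C_\varepsilon\sum_{a_J<H}L(1/a_J)^{10}\frac{R_J^{d-1}}{a_J}\le\varepsilon A+C_\varepsilon .$$
Since $L(1/h_J)\lesssim\Lambda+L(1/a_J)$, (7.2) also gives
$$\sum_Jw_JR_J^{d-1}k_J=\sum_Jq_J^{n-3}L(1/h_J)^6\frac{R_J^{d-1}}{a_J}\lesssim\Lambda^6 .$$
Thus (7.1) becomes
$$(I+Y)'\le-\kappa A+C\Lambda^6 .$$

At a time of concentration, the Cauchy-Schwarz inequality yields
$$\frac{M^2}4\le\Big(\sum_{a_J<H}m_J\Big)^2\le A\,\Theta,\qquad\Theta:=\sum_{a_J<H}\frac{R_J^{d-1}}{a_J}\lesssim\Lambda^{-11}.$$
If $E_0$ is small, then $\Lambda$ is large, and $(I+Y)'\le-\kappa/\Theta$ at such times. Lemma 7.1 gives $T\lesssim H^2\Theta$.

Finally, $\Theta\lesssim H^{(d-3)/2}$, by (7.2) for $d=3$ and by (1.2) for $d\ge4$. Hence $T\lesssim E_0^{(d+1)/2}$, and Proposition 3.1 shows that $\|\rho(\cdot,t)\|_{L^\infty}\to\infty$ as $t\nearrow T$. ∎

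**Proof of Corollary 1.3.** The condition $E_0<E_*$ is open, and it holds for all data of mass $M$ supported close enough to the lowest point. So it suffices to check the hypotheses on the domain.

In case (a), the support function of $\overline\Omega$ is differentiable almost everywhere. So for almost every direction of gravity, the lowest point is unique. By Sard's theorem for the Gauss map, it is also nondegenerate for almost every direction. After a rigid motion, $\Omega$ is then a bowl with $R(z)=z^{1/2}$.

In case (b), $\Omega$ is a bowl with $R(z)=z^{1/2}|\log z|^{-6}$. ∎

**Proof of Theorem 1.4.** Constants are again independent of $M$. Take $H=8/M$. Let $\mathcal L=\kappa_2M^{1/6}$, with $\kappa_2$ to be chosen, and suppose that $\rho\le\mathcal K:=e^{\mathcal L}$ for all $t<\min(T,1)$. Then $T>1$ by Proposition 3.1. For large $M$ we have $\Lambda\le\mathcal L$.

Consider first the layers with $a_J<1/\mathcal K$. Since $R_J^2\lesssim a_J$, both $m_J$ and $w_JR_J^2\mathcal K$ are $O(\mathcal Ka_J^2)$. These layers therefore carry total mass $O(1)$ and contribute $O(1)$ to $Z$.

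On every other layer, $L(1/h_J)\lesssim\mathcal L$. There are $O(\mathcal L)$ lower layers of this kind, and the weights $q_J^{n-3}$ are summable over the upper layers. Hence
$$\mathcal R+Z\lesssim M\mathcal L^5+\mathcal L^7+M^{3/2}.$$

At a time of concentration, the layers with $1/\mathcal K\le a_J<H$ carry mass at least $M/4$. The Cauchy-Schwarz inequality gives $A\gtrsim M^2/\mathcal L$. Choose $\kappa_2$ small and then $M_0$ large. Then (7.1) yields $(I+Y)'\le-\kappa M^2/\mathcal L$ at such times.

Lemma 7.1 with $T'=1$ now gives $1\lesssim\mathcal LM^{-3}$, which is false for large $M$. ∎
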